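\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\TTT}{\mathsf{T}}
\newcommand{\symm}[1]{\mathsf{Sym}(#1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
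\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Exceptional sequences by insertion]
      {Exceptional Sequences by Insertion \\
       for the Auslander Algebra of $\kk[x]/(x^t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hille and Ploog's classification of exceptional
modules, spherical modules and full exceptional sequences of modules over the
Auslander algebra of $\kk[x]/(x^t)$. Forgetting the last vertex is a functor
with two exact adjoints. As a result, the sequences for $t$ arise from those
for $t-1$ by inserting one simple module, in any of $t$ positions. This
recursion also yields worm diagrams and the effect of mutations and spherical
twists.
\end{abstract}

\subjclass[2020]{16G20, 16E35, 18G80}
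\keywords{Auslander algebra, exceptional sequence, spherical module, adjoint functors}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
Let $\cA_t$ be the Auslander algebra of $\kk[x]/(x^t)$. Its quiver has vertices
$1,\ldots,t$. A module is \emph{thin} if it has dimension at most one at every
vertex, and its \emph{rank} is its dimension at $t$. This note contains a new
proof of the following result.

\begin{theorem*}[Hille--Ploog \cite{HP}]
Over $\cA_t$, the following hold.
\begin{enumerate}
\item The exceptional modules are the indecomposable thin modules of rank $1$.
      There are $2^t-1$ of them.
\item The $2$-spherical modules are the indecomposable thin modules of rank
      $0$. There are $2^t-1-t$ of them.
\item The full exceptional sequences of modules correspond bijectively to the
      permutations of $t$ letters. There are $t!$ of them.
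\end{enumerate}
\end{theorem*}

The proof rests on one observation. An $\cA_{t-1}$-module $N$ can be prolonged
to an $\cA_t$-module by repeating its last vector space, and the two copies can
be identified along either of the two new arrows. The resulting modules $\HH N$
and $\VV N$ define exact left and right adjoints of restriction. We show that
the full exceptional sequences of $\cA_t$-modules are precisely
\[ (\VV F^1,\ldots,\VV F^{p-1},\, S(t),\, \HH F^p,\ldots,\HH F^{t-1}) \, , \]
where $(F^1,\ldots,F^{t-1})$ is such a sequence for $\cA_{t-1}$ and
$1\leq p\leq t$. Every vanishing that has to be checked is an instance of one
of the two adjunctions.

Parts (1) and (2) are proved in Section~\ref{sec:modules}, and part (3) in
Subsection~\ref{sub:insertion}. The remainder of the text recovers the
supplements given in \cite{HP}: the descriptions by worm diagrams and by
filtrations (Theorem~\ref{thm:bijections}), and the lifting of both symmetric
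group actions to mutations and twists (Section~\ref{sec:actions}). No result
of \cite{HP} is assumed.

Let us compare with earlier work. The original proof constructs a three-term
complex computing $\Ext$ groups, and obtains inequalities between $\Hom$ and
$\Ext^2$ from a self-dual subcomplex. It then calculates morphisms between the
members of a worm diagram. To see that no further sequences exist, it forms
iterated universal extensions and uses tilting theory. All these steps are
replaced here by Lemma~\ref{lem:adjoint}. We do keep three ideas from
\cite[\S2]{HP}: the Euler form restricts dimension vectors, Serre duality forces
$2$-spherical modules to have rank $0$, and the Calabi--Yau property is
inherited from simple modules. Worms and start permutations also come from
there.

Br\"ustle, Hille, Ringel and R\"ohrle \cite{BHRR} showed that $\cA_t$ has $t!$
basic classical tilting modules; see also \cite{IZ}. Their relation to
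exceptional sequences is treated by Geuenich \cite[\S9]{Geuenich} and by Kaipel
\cite{Kaipel}, who takes the above count as an input. Geuenich also describes
the exceptional modules, as a consequence of his classification of all tilting
modules. We need none of this theory.

The functors $\HH$ and $\VV$ are the usual adjoints attached to an idempotent
\cite[Ex.~2.7]{Psaroudakis}. Splitting off $\Db(\cA_{t-1})$ from $\Db(\cA_t)$ is
also known: a much more general semiorthogonal decomposition is due to
Kuznetsov and Lunts \cite[Prop.~5.14]{KL}. Transport of exceptional sequences
along a single functor of a recollement is studied in \cite{LGL}. Our
contribution is to use both adjoints within one sequence, and to note that
every sequence arises in this way. We know of no earlier source for this.

\subsubsection*{Conventions}
The field $\kk$ is arbitrary, and $(-)^*$ is the $\kk$-dual. Modules are
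finite-dimensional left modules, counted up to isomorphism. Paths compose from
right to left. The simple, projective and injective modules at a vertex $i$
are $S(i)$, $P(i)$ and $I(i)$, and $\Hom^\bullet(M,N)$ is the graded space of
all $\Hom(M,N[n])$ in the bounded derived category. In the symmetric group
$\symm{t}$, we write $\tau_i=(i,i+1)$, and $\omega$ for the longest element.
References to \cite{HP} follow the arXiv version.

We use one general fact: over an algebra of finite global dimension, the
derived Nakayama functor $\SSS$ is an autoequivalence of the bounded derived
category, and $\Hom(M,N)\cong\Hom(N,\SSS M)^*$; see \cite[\S I.4.6]{Happel}.
Section~\ref{sec:actions} uses in addition that spherical twists are
autoequivalences.

\section{The algebra $\cA_t$ and two adjoint functors}

\subsection{The algebra}
Put $R_i=\kk[x]/(x^i)$, $R=R_t$ and $G=R_1\oplus\cdots\oplus R_t$, so that
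$\cA_t=\End_R(G)$. Let $\alpha\colon R_i\to R_{i+1}$ be multiplication by $x$,
and let $\beta\colon R_{i+1}\to R_i$ be the projection. In the standard
presentation by these generators, an $\cA_t$-module $M$ is a diagram of vector
spaces
\[ \begin{tikzcd}
  M_1    \ar[r, shift left, "\alpha"] &
  M_2    \ar[r, shift left, "\alpha"] \ar[l, shift left, "\beta"] &
  \cdots \ar[r, shift left, "\alpha"] \ar[l, shift left, "\beta"] &
  M_t                                 \ar[l, shift left, "\beta"]
\end{tikzcd} \]
with $\beta\alpha=\alpha\beta$ on $M_i$ for $i<t$, where $M_0=0$. The central
nilpotent element $x$ acts as $\alpha\beta$ on every $M_i$. We write
$\rk M=\dim M_t$, and abbreviate $S=S(t)$.

\subsection{Simple modules and the Euler form}
We have $P(i)=\Hom_R(R_i,G)$ and $I(i)=\Hom_R(G,R_i)^*$. Both have dimension
$\min(i,j)$ at the vertex $j$. The Nakayama functor sends $\Hom_R(X,G)$ to
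$\Hom_R(G,X)^*$, naturally in the $R$-module $X$. Since $R\cong R^*$, we also
have $P(t)\cong G\cong I(t)$. The next two lemmas are well known; we include
their proofs.

\begin{lemma} \label{lem:simples}
The global dimension of $\cA_t$ is at most $2$. Moreover,
$\Hom^\bullet(S,S)=\kk$, and $\SSS S(i)\cong S(i)[2]$ for $i<t$.
\end{lemma}

\begin{proof}
The surjection $R_t\to R_{t-1}$ induces an injection $P(t-1)\to P(t)$, whose
cokernel is $S$ by dimensions. This resolution gives $\Hom^\bullet(S,S)=\kk$.
For $i<t$, apply $\Hom_R(-,G)$ and $\Hom_R(G,-)^*$ to the exact sequence
\[ 0 \to R_i \xrightarrow{(\beta,\alpha)} R_{i-1}\oplus R_{i+1}
         \xrightarrow{(\alpha,-\beta)} R_i \to 0 \, . \]
As $2\min(i,j)-\min(i-1,j)-\min(i+1,j)=\delta_{ij}$, we get exact sequences
\begin{gather*}
 0 \to P(i) \to P(i-1)\oplus P(i+1) \to P(i) \to S(i) \to 0 \, , \\
 0 \to S(i) \to I(i) \to I(i-1)\oplus I(i+1) \to I(i) \to 0 \, ,
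\end{gather*}
with $P(0)=I(0)=0$. The Nakayama functor turns the three projective terms into
the three injective terms, and the claims follow.
\end{proof}

Identify $K_0(\cA_t)$ with $\IZ^t$ through dimension vectors, and let
$\eps_a=(0,\ldots,0,1,\ldots,1)$ have its first $1$ in position $a$. The
\emph{Euler form} is $\chi(M,N)=\sum_n(-1)^n\dim\Ext^n(M,N)$.

\begin{lemma} \label{lem:euler}
The basis $\eps_1,\ldots,\eps_t$ is orthonormal for $\chi$.
\end{lemma}

\begin{proof}
We have $[P(i)]=\eps_1+\cdots+\eps_i$, hence $\eps_a=[P(a)]-[P(a-1)]$. Therefore
$\chi(\eps_a,\eps_b)=(\eps_b)_a-(\eps_b)_{a-1}=\delta_{ab}$.
\end{proof}

\subsection{Restriction and prolongation}
Let $t\geq2$. Forgetting $M_t$ turns an $\cA_t$-module $M$ into an
$\cA_{t-1}$-module $\res{M}$. In the other direction, we prolong an
$\cA_{t-1}$-module $N$ by a second copy of $N_{t-1}$, in two ways:
\[
 \HH N\colon
 \begin{tikzcd}[column sep=large]
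   \cdots N_{t-1} \ar[r, shift left, "\alpha=\id"] &
   N_{t-1} \ar[l, shift left, "\beta=x"]
 \end{tikzcd}
 \qquad\quad
 \VV N\colon
 \begin{tikzcd}[column sep=large]
   \cdots N_{t-1} \ar[r, shift left, "\alpha=x"] &
   N_{t-1} \ar[l, shift left, "\beta=\id"]
 \end{tikzcd}
\]
The one new relation is $\beta\alpha=x$ at the vertex $t-1$, and it holds in
both cases. All three functors are exact, and $\res{\HH N}=N=\res{\VV N}$.

\begin{lemma} \label{lem:adjoint}
The functor $\HH$ is left adjoint to restriction and $\VV$ is right adjoint to
it, for modules and for derived categories:
\[ \Hom^\bullet(\HH N,M)=\Hom^\bullet(N,\res{M}) \, , \qquad
   \Hom^\bullet(M,\VV N)=\Hom^\bullet(\res{M},N) \, . \]
\end{lemma}

\begin{proof}
Let $f\colon N\to\res{M}$ be a morphism. In an extension to $\HH N\to M$,
compatibility with $\alpha$ says that $f_t=\alpha f_{t-1}$. This choice is also
compatible with $\beta$, because $\beta f_t=xf_{t-1}=f_{t-1}x$. Dually,
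$g\colon\res{M}\to N$ has the unique extension $M\to\VV N$ given by
$g_t=g_{t-1}\beta$. An adjunction between exact functors passes to derived
categories, by applying its unit and counit termwise.
\end{proof}

Since $\res{S}=0$, we obtain for all $\cA_{t-1}$-modules $N$ and $L$
\begin{gather}
 \Hom^\bullet(\HH N,S) = 0 = \Hom^\bullet(S,\VV N) \, , \label{eq:orth} \\
 \Hom^\bullet(\HH N,\HH L) = \Hom^\bullet(\HH N,\VV L)
   = \Hom^\bullet(\VV N,\VV L) = \Hom^\bullet(N,L) \, . \label{eq:same}
\end{gather}

\section{Worms, exceptional modules and spherical modules} \label{sec:modules}

\noindent
A module $M$ is \emph{exceptional} if $\Hom^\bullet(M,M)=\kk$. It is
\emph{$2$-spherical} if $\Hom^\bullet(M,M)=\kk\oplus\kk[-2]$ and
$\SSS M\cong M[2]$. We call an indecomposable thin module a \emph{worm}.

Being nilpotent, $x$ acts as zero on a thin module. So at most one of the two
maps between neighbouring vertices is non-zero. The support of a worm is
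therefore an interval $[a,b]$, and exactly one map is non-zero between any two
neighbours in it. These maps can be rescaled to $1$. Thus the worms with support
$[a,b]$ correspond to the words of length $b-a$ in the \emph{letters} $\alpha$
and $\beta$, and they have endomorphism ring $\kk$. We say that such a worm
\emph{starts at $a$}. Looking at the last letter, we find:
\begin{equation} \label{eq:trichotomy}
\parbox{0.85\textwidth}{A worm of rank $1$ is $S$, $\HH F$ or $\VV F$, where $F$
is a worm of rank $1$ over $\cA_{t-1}$. The module $S$ is a submodule of
$\HH F$ and a quotient of $\VV F$.}
\end{equation}

\begin{theorem} \label{thm:modules}
The exceptional $\cA_t$-modules are the worms of rank $1$, and the
$2$-spherical $\cA_t$-modules are the worms of rank $0$.
\end{theorem}

\begin{proof}
An exceptional module $M$ is indecomposable with $\chi(M,M)=1$. By
Lemma~\ref{lem:euler} its class is some $\eps_a$, so it is a worm of rank $1$.
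Conversely, $S$ is exceptional by Lemma~\ref{lem:simples}. The other worms of
rank $1$ are exceptional by \eqref{eq:trichotomy}, \eqref{eq:same} and induction
on $t$.

A $2$-spherical module $M$ is indecomposable, and it has rank $0$ because
\[ M_t^* \cong \Hom(M,I(t)) \cong \Hom(M,P(t)) \cong \Hom(P(t),M[2])^* = 0 \, . \]
Together with $\chi(M,M)=2$, this forces $[M]=\eps_a-\eps_c$ for some $a<c$.
Hence $M$ is a worm.

Finally, let $M$ be a worm with support $[a,b]$ and $b<t$. The autoequivalence
$\Phi=\SSS[-2]$ fixes $S(1),\ldots,S(t-1)$. By induction on length, it sends each
module of rank $0$ to a module with the same dimension vector. It therefore
preserves short exact sequences of such modules. So $\Phi M$ is a worm with
support $[a,b]$, and each support of a submodule of $M$ also occurs for
$\Phi M$. Now the letter of a worm between $j$ and $j+1$ is $\beta$ if and only
if some submodule has support $[a,j]$, and it is $\alpha$ if and only if some
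submodule has support $[j+1,b]$. Hence $\Phi M\cong M$. Serre duality gives
$\Ext^2(M,M)\cong\End(M)^*=\kk$, and then $\chi(M,M)=2$ gives $\Ext^1(M,M)=0$.
\end{proof}

\begin{corollary}
The algebra $\cA_t$ has $2^t-1$ exceptional modules, and $2^t-1-t$ modules that
are $2$-spherical.
\end{corollary}

\begin{proof}
There are $\sum_{a=1}^b2^{b-a}=2^b-1$ worms whose support ends at $b$. Take
$b=t$ for the first number, and sum over $1\leq b<t$ for the second.
\end{proof}

\section{Exceptional sequences of modules} \label{sec:sequences}

\noindent
A sequence $\cE=(E^1,\ldots,E^n)$ of exceptional modules is \emph{exceptional}
if $\Hom^\bullet(E^j,E^i)=0$ whenever $i<j$. It is \emph{full} if it generates
$\Db(\cA_t)$ as a triangulated category. Let $\sigma(i)$ be the vertex where the
worm $E^i$ starts, so that $[E^i]=\eps_{\sigma(i)}$. By Lemma~\ref{lem:euler},
the $\sigma(i)$ are pairwise distinct. If $\cE$ is full, then its classes span
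$K_0(\cA_t)$, so $n=t$. Whenever $n=t$, we call $\sigma\in\symm{t}$ the
\emph{start permutation} of $\cE$.

\subsection{Inserting the simple module} \label{sub:insertion}
Let $X_t$ be the set of exceptional sequences consisting of $t$ modules over
$\cA_t$. Clearly $X_1=\{(S)\}$, and this sequence is full. For a sequence
$\cF=(F^1,\ldots,F^{t-1})$ of $\cA_{t-1}$-modules and $1\leq p\leq t$, put
\[ \cF*p = (\VV F^1,\ldots,\VV F^{p-1},\,S,\,\HH F^p,\ldots,\HH F^{t-1}) \, . \]

\begin{theorem} \label{thm:insertion}
For $t\geq2$, the map $(\cF,p)\mapsto\cF*p$ is a bijection
$X_{t-1}\times\{1,\ldots,t\}\to X_t$. Every sequence in $X_t$ is full.
\end{theorem}

\begin{proof}
In any sequence $\cF*p$, the vanishing conditions involving $S$ hold by
\eqref{eq:orth}. All other conditions coincide with those for $\cF$ by
\eqref{eq:same}, because no $\HH$-term precedes a $\VV$-term. So $\cF*p$ is
exceptional if and only if $\cF$ is. We recover $p$ as the position of $S$, and
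$\cF$ by restriction.

For surjectivity, let $\cE\in X_t$. Some member $E^p$ starts at $t$, that is,
$E^p=S$. For $i<p$ we have $\Hom(S,E^i)=0$, so $E^i$ is of the form $\VV F$ by
\eqref{eq:trichotomy}. For $i>p$ we have $\Hom(E^i,S)=0$, so $E^i$ is of the
form $\HH F$. Hence $\cE=\cF*p$ for some $\cF$.

Let $\cT$ be the triangulated subcategory generated by $\cE$; it contains $S$.
For any module $M$, the counit $\HH\res{M}\to M$ is bijective away from the
vertex $t$, so its kernel and cokernel are sums of copies of $S$. Thus
$M\in\cT$ if and only if $\HH\res{M}\in\cT$. In particular, $\cT$ contains all
$\HH F^i$. By induction $\cF$ is full, so $\cT$ contains $\HH N$ for every $N$.
Hence it contains every $M$.
\end{proof}

\begin{corollary} \label{cor:explicit}
Each $\sigma\in\symm{t}$ is the start permutation of exactly one full exceptional
sequence of modules $\cE_\sigma=(E^1,\ldots,E^t)$. In particular, there are $t!$
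such sequences. For $\sigma(i)<j\leq t$, the letter of $E^i$ between $j-1$ and
$j$ is
\begin{equation} \label{eq:letters}
 \beta \quad\text{if } i<\sigma^{-1}(j) \, , \qquad\qquad
 \alpha \quad\text{if } i>\sigma^{-1}(j) \, .
\end{equation}
\end{corollary}

\begin{proof}
Write permutations as lists of values. Passing from $\cF$ to $\cF*p$ inserts
the value $t$ in position $p$, so the first claim follows by induction.
Rule~\eqref{eq:letters} holds for $j=t$ by the definition of $\cF*p$. For $j<t$
it is inherited from $\cF$, as insertion keeps the old members in order.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\begin{example}
We write worms of rank $1$ as words, read from the starting vertex towards $t$,
and use $\bullet$ for the empty word. Inserting into the two sequences for $t=2$
gives the six sequences for $t=3$:
\[ \begin{array}{c|ccc}
 \cF & \cF*1 & \cF*2 & \cF*3 \\ \hline
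 (\beta,\bullet)  & (\bullet,\beta\alpha,\alpha)  & (\beta\beta,\bullet,\alpha)
                  & (\beta\beta,\beta,\bullet) \\
 (\bullet,\alpha) & (\bullet,\alpha,\alpha\alpha) & (\beta,\bullet,\alpha\alpha)
                  & (\beta,\alpha\beta,\bullet)
\end{array} \]
\end{example}

\subsection{Worm diagrams and filtrations}
A worm of rank $1$ can be drawn as a lattice path, with a horizontal step to
the right for each $\alpha$ and a vertical step upwards for each $\beta$. This
explains the names $\HH$ and $\VV$.

\begin{definition}
A \emph{worm diagram of size $t$} is a partition of the triangle
$\{(m,n)\in\IZ^2 \mid m,n\geq0,\ m+n<t\}$ into $t$ such paths, having
$1,2,\ldots,t$ points.
\end{definition}

\begin{theorem} \label{thm:bijections}
The following sets are in bijection with $\symm{t}$:
\begin{enumerate}
\item full exceptional sequences of $\cA_t$-modules;
\item worm diagrams of size $t$;
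\item filtrations $0=U^0\subset U^1\subset\cdots\subset U^t=P(t)$ with
      $\rk U^i=i$ and all $U^i/U^{i-1}$ indecomposable and thin.
\end{enumerate}
The members of $\cE_\sigma$ are the paths of the corresponding diagram, ordered
by their end points from the top. They are also the quotients
$U^t/U^{t-1},\ldots,U^1/U^0$ of the corresponding filtration.
\end{theorem}

\begin{proof}
(1) is Corollary~\ref{cor:explicit}.

(2) The hypotenuse $m+n=t-1$ has $t$ points, and a path can meet it only in its
end point. So all $t$ paths end there. Number them from the top, and let the
one-point path have number $p$. The paths before it end with vertical steps: the
first has no alternative, and each such step occupies the point to the left of
the next end point. Symmetrically, the paths after it end with horizontal steps.
Deleting the hypotenuse leaves a diagram of size $t-1$. Conversely, every
diagram of size $t-1$ extends in this way for every $p$. This is the recursion of
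Theorem~\ref{thm:insertion}.

(3) We first list the submodules $U$ of $P(t)=G$; compare \cite{BHRR}. Each
$U_j\subseteq R_j$ is stable under $x$, so $U_j=x^{j-d_j}R_j$ with
$d_j=\dim U_j$. Such subspaces form a submodule if and only if
$d_j-d_{j-1}\in\{0,1\}$ for all $j$, where $d_0=0$. Hence there is one submodule
$U(J)$ for each subset $J\subseteq\{1,\ldots,t\}$, with class
$\sum_{a\in J}\eps_a$, and there are no others.

If $U(J')/U(J)$ is a worm of rank $1$, then $J'=J\sqcup\{a\}$ for some $a$, by
comparing classes. Conversely, let $J'=J\sqcup\{a\}$ and $d_j=\dim U(J)_j$.
Then $U(J)\subset U(J')$, and the quotient has a basis $v_j=x^{j-d_j-1}\in R_j$
for $a\leq j\leq t$. For $j>a$, we have $\beta v_j=v_{j-1}$ if $j\in J$, and
$\alpha v_{j-1}=v_j$ otherwise. So the quotient is a worm starting at $a$. The
filtrations in (3) are therefore given by
$U^i=U(\{\sigma(t+1-i),\ldots,\sigma(t)\})$ for $\sigma\in\symm{t}$, and the
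letters of their quotients agree with \eqref{eq:letters}.
\end{proof}

\begin{remark}
The statement of \cite[Thm.~4.4]{HP} only asks for thin quotients. Their
indecomposability is used in the proof there, and it cannot be omitted. For
$t=3$, the chain $U(\{2\})\subset U(\{1,3\})\subset P(3)$ has dimension vectors
$(0,1,1)$, $(1,1,2)$, $(1,2,3)$. All its quotients are thin, but the middle one
is $S(1)\oplus S(3)$.
\end{remark}

\section{Mutations and twists} \label{sec:actions}

\noindent
The group $\symm{t}$ acts on the sequences $\cE_\sigma$ by left and by right
multiplication. We recover the lifts of these actions found in
\cite[\S\S4.2, 4.3]{HP}. With the shifts normalised as in that paper, the right
mutation of an exceptional pair $(E',E)$ and the twist along $S(i)$, for $i<t$,
are defined by the triangles
\[ \RR E' \to E' \to \Hom^\bullet(E',E)^*\otimes E \, , \qquad
   \Hom^\bullet(S(i),M)\otimes S(i) \to M \to \TTT_iM \, . \]
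The operation $\RR_i$ replaces the members $(E^i,E^{i+1})$ of a sequence by
$(E^{i+1},\RR E^i)$. Since $S(i)$ is spherical, $\TTT_i$ is an autoequivalence
\cite[\S2]{ST}; we apply it to sequences termwise.

\begin{proposition} \label{prop:actions}
Let $\sigma\in\symm{t}$ and $1\leq i<t$.
\begin{enumerate}
\item If $\sigma(i)<\sigma(i+1)$, then $\RR_i\cE_\sigma=\cE_{\sigma\tau_i}$.
\item If $\sigma^{-1}(i)<\sigma^{-1}(i+1)$, then
      $\TTT_i\cE_\sigma=\cE_{\tau_i\sigma}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $j=\sigma(i+1)$. By \eqref{eq:letters}, the sequences $\cE_\sigma$ and
$\cE_{\sigma\tau_i}$ differ only in positions $i$ and $i+1$, where they read
\[ (\WW\VV F,\ \WW S(j)) \qquad\text{and}\qquad (\WW S(j),\ \WW\HH F) \, . \]
Here $F$ is a worm over $\cA_{j-1}$, and $\WW$ is a composite of $t-j$
prolongation functors. By \eqref{eq:same}, $\WW$ is fully faithful on derived
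categories, so it commutes with mutation and we may assume $j=t$. The cone $C$
of the counit $\HH F\to\VV F$ lies in the subcategory generated by $S$, so it is
a sum of shifts of $S$. By \eqref{eq:orth}, the map $\VV F\to C$ induces an
isomorphism on $\Hom^\bullet(-,S)$. Hence $\HH F\to\VV F\to C$ is the triangle
defining the mutation of $(\VV F,S)$.

(2) Suppose that a member $E^m$ of $\cE_\sigma$ has $S(i)$ as a quotient. Then
its letter between $i$ and $i+1$ is $\alpha$, so $m>\sigma^{-1}(i+1)$. Moreover,
it either starts at $i$ or has the letter $\beta$ between $i-1$ and $i$, so
$m\leq\sigma^{-1}(i)$. This contradicts the hypothesis. Hence
$\Ext^2(S(i),E^m)\cong\Hom(E^m,S(i))^*=0$ for all $m$. Since $S(i)$ is simple,
the evaluation map $\Hom(S(i),E^m)\otimes S(i)\to E^m$ is injective. The
cohomology sequence of the twist triangle now shows that $\TTT_iE^m$ is a module.

Thus $\TTT_i\cE_\sigma$ is a full exceptional sequence of modules. On $K_0$, the
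twist is the reflection in $[S(i)]=\eps_i-\eps_{i+1}$, which exchanges $\eps_i$
and $\eps_{i+1}$. The start permutation is therefore $\tau_i\sigma$, and
Corollary~\ref{cor:explicit} applies.
\end{proof}

The sequence $\Delta=\cE_\omega$, in which every letter is $\alpha$, is the
sequence of standard modules.

\begin{corollary}
Let $\sigma\in\symm{t}$, and let $\tau_{i_f}\cdots\tau_{i_1}$ be a reduced word.
\begin{enumerate}
\item If the word represents $\omega\sigma$, then
      $\RR_{i_f}\cdots\RR_{i_1}\cE_\sigma=\Delta$.
\item If the word represents $\omega\sigma^{-1}$, then
      $\TTT_{i_f}\cdots\TTT_{i_1}\cE_\sigma=\Delta$.
\end{enumerate}
In both cases, all intermediate sequences consist of modules.
\end{corollary}

\begin{proof}
Let $\ell$ be the length function. We have
$\sigma\tau_{i_1}\cdots\tau_{i_f}=\omega$ in the first case, and
$\tau_{i_f}\cdots\tau_{i_1}\sigma=\omega$ in the second. As
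$f=\ell(\omega)-\ell(\sigma)$, each multiplication increases the length. This is
exactly the hypothesis of the corresponding part of
Proposition~\ref{prop:actions}.
\end{proof}

\end{document}
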